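\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\Z{\mathbb{Z}}
\def\fin{\mathrm{fin}}

\title{Iterated blow-ups and Tur\'an densities of single hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For graphs, forbidding a whole family produces no Tur\'an densities beyond those obtained by forbidding one graph. Baber and Talbot asked what happens for $r$-graphs with $r\geq 3$.

We answer this for families whose extremal constructions are iterated blow-ups of an edge, with any pattern of branching and to any depth. The Tur\'an density of every such family, finite or infinite, is the Tur\'an density of a single $r$-graph. These densities form a closed, well-ordered set of algebraic numbers.

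In particular $(189+15\sqrt5)/961$, one of the first irrational Tur\'an densities found for a finite family, is the Tur\'an density of a single $3$-graph. We show that the same is true of $8/27$. These two numbers are the right endpoints of Baber and Talbot's intervals of jumps. For $r\geq4$ we also show that a finite family with an iterated extremal construction has the same Tur\'an density as the categorical product of its members.

The proofs combine a description of certain colourings of products with Kruskal's tree theorem. The question for arbitrary families remains open.
\end{abstract}

\section{Introduction}
By an \emph{$r$-graph} $F$ we mean a finite vertex set $V(F)$ together with a collection of $r$-subsets of $V(F)$, its \emph{edges}. We assume throughout that $r\geq3$. If $\F$ is a family of $r$-graphs then $\mathrm{ex}(n,\F)$ is the largest number of edges in an $n$-vertex $r$-graph that is \emph{$\F$-free}, that is, has no member of $\F$ as a subgraph. The \emph{Tur\'an density} of $\F$ is
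\[
\pi(\F)=\lim_{n\to\infty}\mathrm{ex}(n,\F)\Big/\binom nr .
\]
Write $\Pi^{(r)}_t$, $\Pi^{(r)}_{\fin}$ and $\Pi^{(r)}_\infty$ for the sets of Tur\'an densities of families with at most $t$ members, of finite families and of arbitrary families. We are concerned with two questions of Baber and Talbot \cite{BT}.

\begin{question}\label{qu:1}
Which of the inclusions $\Pi^{(r)}_1\subseteq\Pi^{(r)}_2\subseteq\cdots\subseteq\Pi^{(r)}_{\fin}\subseteq\Pi^{(r)}_\infty$ are strict?
\end{question}
\begin{question}\label{qu:2}
Which operations, other than taking blow-ups, preserve Tur\'an densities?
\end{question}

The last inclusion was settled by Pikhurko.
\begin{theorem}[Pikhurko \cite{P}]
The set $\Pi^{(r)}_\infty$ has the cardinality of the continuum, and so $\Pi^{(r)}_{\fin}\neq\Pi^{(r)}_\infty$.
\end{theorem}
Liu and Pikhurko \cite{LP2} later found an interval in $\Pi^{(r)}_\infty$. Pikhurko \cite{P} also proved that every minimal construction obtained by repeatedly blowing up a fixed pattern is extremal for some finite family, and this was extended to mixtures of patterns in \cite{LP1}. These results give no useful control over the number of forbidden $r$-graphs.

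Less is known about $\Pi^{(r)}_1$. It contains irrational numbers (Yan and Peng \cite{YP}) and has accumulation points (Conlon and Sch\"ulke \cite{CS}). Recursive constructions are asymptotically extremal for long tight $3$-uniform cycles of length not divisible by three (Kam\v cev, Letzter and Pokrovskiy \cite{KLP}) and for such cycles minus an edge (Balogh and Luo \cite{BL}). Ai, Ding, Liu and Yang \cite{ADLY} found members of $\Pi_1^{(r)}$ of unbounded algebraic degree. Xiao and Yang \cite{XY} passed from finite families to single $r$-graphs, at the price of moving the density close to $1$. They also report a theorem of Chen and Liu that $\Pi^{(r)}_1$ is dense in $[r!/r^r,1]$ when $r$ is large.

Our aim is to replace a family by one $r$-graph while changing neither the density nor $r$. We do this, for every $r\geq3$, whenever the family has an iterated blow-up of an edge as an extremal construction. The densities that arise lie just above $r!/r^r$, the least positive Tur\'an density. This is only a partial answer to Question \ref{qu:1}: we do not decide whether $\Pi^{(r)}_1=\Pi^{(r)}_{\fin}$.

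The results are stated in Section \ref{res:sec}. In Section \ref{lag:sec} we describe the set of densities involved. The lower bounds are proved in Section \ref{prod:sec} and the upper bounds in Section \ref{fin:sec}.

We need three standard notions. A \emph{homomorphism} from $F$ to $G$ is a map $V(F)\to V(G)$ taking each edge onto an edge. We write $F\to G$ if there is one, which happens exactly when $F$ lies in a blow-up of $G$. The \emph{Lagrangian} $\lambda(G)$ is the maximum of
\[
\lambda(G,x)=r!\sum_{e\in G}\prod_{v\in e}x_v
\]
over all probability vectors $x$ on $V(G)$. The \emph{(categorical) product} $F_1\times\cdots\times F_m$ has vertex set $V(F_1)\times\cdots\times V(F_m)$, and an $r$-set is an edge when each of its $m$ projections is an edge.

\begin{theorem}[Brown and Simonovits \cite{BS}]\label{bs:thm}
Replacing each member of a finite family by one of its blow-ups does not change the Tur\'an density.
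\end{theorem}

\begin{corollary}\label{basic:cor}
\begin{itemize}
\item[(i)] If no member of $\F$ has a homomorphism to $W$ then $\pi(\F)\geq\lambda(W)$.
\item[(ii)] If $F$ is the product of the members of a finite family $\F$ then $\pi(F)\leq\pi(\F)$.
\end{itemize}
\end{corollary}
\begin{proof}
In (i) all blow-ups of $W$ are $\F$-free. In (ii) the projections show that $F$ lies in a blow-up of each member of $\F$, so Theorem \ref{bs:thm} applies.
\end{proof}

This use of products is not new: see \cite{XY} and the references there. The difficulty is always the matching lower bound, since a product may have a homomorphism to $W$ although none of its factors does.

\section{Tur\'an densities of individual $r$-graphs}\label{res:sec}
\subsection{Iterated blow-ups}
Given non-empty $r$-graphs $W_1,\ldots,W_r$, let $E(W_1,\ldots,W_r)$ be their disjoint union together with all $r$-sets that meet each $W_i$ once. The \emph{iterated edges} are the $r$-graphs that can be built from single vertices by this operation. They correspond to finite rooted trees in which every vertex has $0$ or $r$ children. An \emph{iterated blow-up} is a blow-up of an iterated edge. Define
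\[
I^{(r)}=\overline{\{\lambda(W): W\text{ is an iterated edge}\}},
\]
where the bar denotes closure. Our main result is the following.

\begin{theorem}\label{main:thm}
For every $r\geq3$ we have $I^{(r)}\subseteq\Pi^{(r)}_1$.
\end{theorem}

Say that $\F$ has an \emph{iterated extremal construction} if there are $\F$-free iterated blow-ups whose orders tend to infinity and whose edge densities tend to $\pi(\F)$. The underlying trees may vary arbitrarily along the sequence.

\begin{corollary}\label{main:cor}
If a family $\F$ of $r$-graphs, finite or infinite, has an iterated extremal construction, then $\pi(\F)$ is algebraic and $\pi(\F)=\pi(F)$ for a single $r$-graph $F$.
\end{corollary}

Every member of $I^{(r)}$ can therefore be obtained at the lowest level of the chain in Question \ref{qu:1}. For $r\geq 4$ and finite $\F$ we can say what $F$ is, which gives an answer to Question \ref{qu:2} for these families.

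\begin{theorem}\label{prod:thm}
Let $r\geq4$ and let $W$ be an iterated edge. If $F_1\times\cdots\times F_m\to W$ then $F_i\to W$ for some $i$. Consequently, if $\{F_1,\ldots,F_m\}$ has an iterated extremal construction then
\[
\pi(F_1\times\cdots\times F_m)=\pi(\{F_1,\ldots,F_m\}).
\]
\end{theorem}

\subsection{Densities between $2/9$ and $1/4$}
For $t_1,\ldots,t_r\geq0$ put
\[
\Phi(t_1,\ldots,t_r)=\max_y\Big(r!\,y_1\cdots y_r+\sum_{c=1}^r t_cy_c^r\Big),
\]
where $y$ ranges over probability vectors. Optimising first inside each $W_c$ gives
\begin{equation}\label{rec:eq}
\lambda(E(W_1,\ldots,W_r))=\Phi(\lambda(W_1),\ldots,\lambda(W_r)).
\end{equation}

Let $r=3$, and define $t_0=0$ and $t_{k+1}=\Phi(t_k,0,0)$. Then $t_1=2/9$, while $t_2$ is the Lagrangian of $F_{3,2}=\{123,145,245,345\}$:
\[
t_2=\frac{189+15\sqrt5}{961}.
\]
Baber and Talbot \cite{BT} showed that $t_2$ is the Tur\'an density of a family of three $3$-graphs. This was one of the first counterexamples to Chung and Graham's conjecture that finite families have rational densities. By Theorem \ref{main:thm} one $3$-graph is enough.

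Since $\Phi(t,0,0)=\max_{0\le y\le1}\big(\tfrac32y(1-y)^2+ty^3\big)$, the sequence $t_k$ increases strictly to
\[
\max_{0\leq y\leq1}\frac{3y(1-y)}{2(1+y+y^2)}=\sqrt3-\frac32 .
\]
Every $t_k$, and also this limit, is thus the Tur\'an density of a single $3$-graph. Allowing the trees to branch gives further densities, up to $1/4$.

\subsection{Density $8/27$}
It was shown in \cite{BTjump} that no Tur\'an density of $3$-graphs lies in $(0.2299,t_2)$ or in $(0.2871,8/27)$. We have just seen that the right endpoint of the first interval belongs to $\Pi_1^{(3)}$. The right endpoint of the second is the Lagrangian of $K_4^-=\{123,124,134\}$. Let
\begin{align*}
A_1&=\{123,124,134,234\}, & A_2&=\{123,124,125,345,346\},\\
A_3&=\{123,124,345,156,256\}, & A_4&=\{123,124,125,346,356,456\}.
\end{align*}
\begin{theorem}[Baber and Talbot \cite{BT}]\label{bt:thm}
No $A_i$ has a homomorphism to $K_4^-$, and $\pi(\{A_1,A_2,A_3,A_4\})=8/27$.
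\end{theorem}
We can replace this family by its product.
\begin{theorem}\label{827:thm}
We have $\pi(A_1\times A_2\times A_3\times A_4)=8/27$.
\end{theorem}

\section{Lagrangians of iterated edges}\label{lag:sec}
From now on we write $I=I^{(r)}$. The function $\Phi$ is continuous, symmetric and non-decreasing in each variable. It also satisfies
\begin{equation}\label{phi:eq}
\Phi(t_1,\ldots,t_r)\geq\max\{r!/r^r,t_1,\ldots,t_r\}.
\end{equation}
By (\ref{rec:eq}) and continuity, $\Phi$ maps $I^r$ into $I$. Every non-zero member of $I$ is at least $r!/r^r$.

The largest member of $I$ is $\rho=r!/(r^r-r)$. Indeed, applying the AM--GM inequality to the $r^r-r$ terms of $(\sum y_c)^r-\sum y_c^r$ gives $r!\prod y_c\leq\rho(1-\sum y_c^r)$, so $\Phi(\rho,\ldots,\rho)\leq\rho$. On the other hand $\Phi(t,\ldots,t)\geq r!/r^r+r^{1-r}t$, so the complete trees have Lagrangians tending to $\rho$.

A rooted tree $T$ \emph{embeds} in a rooted tree $T'$ if one of the following holds: $T$ is a single vertex; $T$ embeds in a branch at the root of $T'$; or the branches at the root of $T$ embed in distinct branches at the root of $T'$.

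\begin{theorem}[Kruskal \cite{K}]
In every infinite sequence of finite rooted trees, some tree embeds in a later one.
\end{theorem}

\begin{lemma}\label{wo:lem}
The set $I$ is well-ordered. Each $\alpha\in I$ is the supremum of the Lagrangians of iterated edges $W$ with $\lambda(W)\leq\alpha$.
\end{lemma}
\begin{proof}
If the tree of $W$ embeds in the tree of $W'$ then $\lambda(W)\leq\lambda(W')$, by induction using (\ref{rec:eq}) and (\ref{phi:eq}). So Kruskal's theorem shows that there is no strictly decreasing sequence of Lagrangians of iterated edges. In particular no number is a limit of such Lagrangians from above, which gives the second statement. A strictly decreasing sequence $(\alpha_n)$ in $I$ would give such a sequence of Lagrangians, by choosing one in each interval $(\alpha_{2n+1},\alpha_{2n-1})$.
\end{proof}

We will use the fact that every sequence in a well-ordered set has a non-decreasing subsequence.

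\begin{lemma}\label{alg:lem}
Every $\alpha\in I$ is algebraic.
\end{lemma}
\begin{proof}
We use induction on $\alpha$, and may assume that $\alpha>0$. Choose iterated edges $W_n=E(W_{n,1},\ldots,W_{n,r})$ with $\lambda(W_n)\to\alpha$. Take each $W_n$ to have as few vertices as possible given its Lagrangian, so that $\lambda(W_{n,c})<\lambda(W_n)$ for all $c$. Passing to a subsequence, we may suppose that each sequence $\lambda(W_{n,c})$ is non-decreasing, with limit $\beta_c\in I$. Then $\Phi(\beta_1,\ldots,\beta_r)=\alpha$ and $\beta_c\le\alpha$. Put $C=\{c:\beta_c=\alpha\}$ and
\[
s=\sup_y\frac{r!\,y_1\cdots y_r+\sum_{c\notin C}\beta_cy_c^r}{1-\sum_{c\in C}y_c^r},
\]
where $y$ ranges over probability vectors with all entries less than $1$.

The equation $\Phi(\beta_1,\ldots,\beta_r)=\alpha$ gives $s\leq\alpha$. An optimal $y$ in (\ref{rec:eq}) for $W_n$ has all entries less than $1$. Bounding $\lambda(W_{n,c})$ by $\lambda(W_n)$ for $c\in C$, and by $\beta_c$ otherwise, gives $\lambda(W_n)\leq s$. Hence $s=\alpha$. By induction the $\beta_c$ with $c\notin C$ are algebraic, so $s$ is algebraic by the Tarski--Seidenberg theorem.
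\end{proof}

\begin{lemma}\label{ext:lem}
Suppose that $\F$ has an iterated extremal construction. Then for every $\epsilon>0$ there is an iterated edge $W$ such that no member of $\F$ has a homomorphism to $W$ and $\lambda(W)\geq\pi(\F)-\epsilon$. In particular $\pi(\F)\in I$.
\end{lemma}
\begin{proof}
Let $G_n$ be the given iterated blow-ups and fix a large integer $m$. By averaging, a proportion bounded away from zero of the $m$-sets in $G_n$ span edge density at least $\pi(\F)-\epsilon/2$. Along a subsequence, a positive proportion of them induce the same $r$-graph $H$. By supersaturation \cite{E} these $G_n$ contain arbitrarily large blow-ups of $H$, so no member of $\F$ has a homomorphism to $H$. Uniform weights give $\lambda(H)\geq\pi(\F)-\epsilon$ when $m$ is large.

It remains to see that a non-empty induced subgraph $H$ of an iterated blow-up contains an iterated edge with the same Lagrangian. This follows by induction on the tree. Either $H$ has no edges, or $H=E(H_1,\ldots,H_r)$, or $H$ misses one of the $r$ top-level parts and is a disjoint union of smaller graphs $H_i$. In the last case $\lambda(H)=\max_i\lambda(H_i)$.

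Finally $\lambda(W)\leq\pi(\F)$ by Corollary \ref{basic:cor}(i), so $\pi(\F)\in I$.
\end{proof}

Corollary \ref{main:cor} follows from Theorem \ref{main:thm} and Lemmas \ref{alg:lem} and \ref{ext:lem}.

\section{Colourings of products}\label{prod:sec}
The \emph{shadow} $\partial X$ of an $r$-graph $X$ is the graph whose edges are the pairs covered by edges of $X$. We call $X$ \emph{connected} if $\partial X$ is connected. The shadow of a product is the product of the shadows. Since $r\ge3$, a shadow with an edge is not bipartite. Hence a product of connected $r$-graphs, each with an edge, is connected.

Our first lemma is in the spirit of the theorem of Greenwell and Lov\'asz \cite{GL} on colourings of powers of complete graphs.

\begin{lemma}\label{add:lem}
Let $X_1,\ldots,X_m$ be connected $r$-graphs, each with an edge, and let $P$ be their product. Let $u$ be a map from $V(P)$ to an abelian group that has the same sum on every edge. Then
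\[
u(x_1,\ldots,x_m)=g_1(x_1)+\cdots+g_m(x_m),
\]
where each $g_i$ has the same sum on every edge of $X_i$.
\end{lemma}
\begin{proof}
We may assume that $m\geq2$. Fix $i$ and write $P=X_i\times Y$. Let $xx'\in\partial X_i$ and $yy'\in\partial Y$. There is an edge of $P$ containing $(x,y)$ and $(x',y')$. Replacing these two vertices by $(x',y)$ and $(x,y')$ gives another edge. Thus
\[
u(x,y)-u(x',y)=u(x,y')-u(x',y').
\]
As $Y$ is connected, $u(x,y)-u(x',y)$ does not depend on $y$. As $X_i$ is connected, the same holds for all $x,x'\in V(X_i)$. Changing one coordinate at a time now gives the stated form of $u$.

For any choice of edges $e_i\in X_i$ some edge of $P$ projects onto all of them. Varying one $e_i$ at a time shows that each $g_i$ has constant edge sums.
\end{proof}

A \emph{split} of an $r$-graph $X$ is a map $f:V(X)\to\Z_r$ that is either constant or bijective on each edge. Its \emph{classes} are the induced subgraphs $X[f^{-1}(c)]$. If $X$ is connected then a non-constant split is bijective on some edge, so all its classes are non-empty. We index the parts of $E(W_1,\ldots,W_r)$ by $\Z_r$. A homomorphism from $X$ to this $r$-graph then gives a split of $X$ whose class $c$ has a homomorphism to $W_c$.

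When $r=3$ the splits are exactly the maps to $\Z_3$ with sum $0$ on every edge. In this case we also define a \emph{twist} to be a map to $\Z_3$ with sum $1$ on every edge. For $r\geq4$ there are, by convention, no twists.

\begin{lemma}\label{split:lem}
Let $X_1,\ldots,X_m$ be connected $r$-graphs, each with an edge.
\begin{itemize}
\item[(i)] If $r\geq4$ then every split of $X_1\times\cdots\times X_m$ has the form $g(x_j)$, for some $j$ and some split $g$ of $X_j$.
\item[(ii)] If $r=3$ and no $X_i$ has a twist, then every split of $K_4^-\times X_1\times\cdots\times X_m$ has the form $g_1(x_1)+\cdots+g_m(x_m)$, where each $g_i$ is a split of $X_i$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $f$ be a split. Let $\Gamma$ be the quotient of $(\Z_r)^r$ by the constant vectors, and let $\mathbf e_c\in\Gamma$ be the images of the standard basis vectors. These are distinct, and the map $u(v)=\mathbf e_{f(v)}$ has sum zero on every edge. So Lemma \ref{add:lem} applies.

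Suppose that two of the resulting functions $g_i$ are non-constant. Varying these two coordinates gives $\mathbf e_a+\mathbf e_d=\mathbf e_b+\mathbf e_c$ in $\Gamma$, with $a\neq b$ and $a\neq c$. The difference of the two sides is a constant vector in $(\Z_r)^r$. Its entry in position $a$ is $1$ or $2$, so all its entries are non-zero. This forces $r=4$ and $a,b,c,d$ distinct. But then both $1$ and $-1$ occur as entries, a contradiction.

Thus $f$ depends on just one coordinate $j$. Every edge of $X_j$ is the projection of an edge of the product, so the resulting map on $X_j$ is a split.

(ii) Apply Lemma \ref{add:lem} to the split itself, and let $g_0$ be the function on $K_4^-$. For $i\geq1$ the edge sum of $g_i$ is zero, since otherwise $g_i$ or $-g_i$ is a twist. Hence the edge sum of $g_0$ is also zero. The three resulting equations force $g_0$ to be constant, so it can be absorbed into $g_1$.
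\end{proof}

\begin{proof}[Proof of Theorem \ref{prod:thm}]
We use induction on $|V(W)|$. Suppose that the product has a homomorphism to $W$ but no $F_i$ does. Replacing each $F_i$ by a suitable component, we may assume that it is connected and has an edge. Then $W=E(W_1,\ldots,W_r)$. By Lemma \ref{split:lem}(i) the associated split of the product is $g(x_j)$ for a split $g$ of some $F_j$.

For each non-empty class $Y_c$ of $g$ we have $Y_c\times\prod_{i\neq j}F_i\to W_c$. No $F_i$ has a homomorphism to $W_c\subseteq W$, so $Y_c\to W_c$ by induction. These maps combine to give $F_j\to W$, a contradiction.

The second statement follows from the first, Lemma \ref{ext:lem} and Corollary \ref{basic:cor}.
\end{proof}

For Theorem \ref{827:thm} we need the first non-trivial case of Hedetniemi's conjecture.

\begin{theorem}[El-Zahar and Sauer \cite{ElS}]\label{els:thm}
If the product of two graphs is $3$-colourable then so is one of the two graphs.
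\end{theorem}

\begin{proof}[Proof of Theorem \ref{827:thm}]
Let $P=A_1\times\cdots\times A_4$. By Corollary \ref{basic:cor} and Theorem \ref{bt:thm} it is enough to show that there is no homomorphism $\phi:P\to K_4^-$. Suppose that there is one, and let $u:V(P)\to\Z$ be the indicator function of $\phi^{-1}(1)$. It has sum $1$ on every edge, so Lemma \ref{add:lem} applies. If two of the $g_i$ were non-constant then $u$ would take at least three values. So $u$ depends on just one coordinate $j$, and defines a set $S\subseteq V(A_j)$ meeting every edge of $A_j$ exactly once.

Let $L$ be the graph on $V(A_j)\setminus S$ whose edges are the pairs $e\setminus S$ with $e\in A_j$. Then $\phi$ gives a proper colouring of $L\times\prod_{i\neq j}\partial A_i$ with the colours $2,3,4$. No $\partial A_i$ is $3$-colourable, for otherwise $A_i$ would have a homomorphism to a single edge, and so to $K_4^-$. By Theorem \ref{els:thm} the graph $L$ is $3$-colourable. Sending $S$ to $1$ now gives $A_j\to K_4^-$, contradicting Theorem \ref{bt:thm}.
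\end{proof}

When $r=3$ a split of a product can depend on several coordinates, and the proof of Theorem \ref{prod:thm} breaks down. We get round this by comparing numbers rather than $3$-graphs.

Call an $r$-graph \emph{admissible} if $r\geq4$, or if $r=3$ and it is $K_4^-$-free. For admissible $X$ we define $\tau(X)\in I\cup\{\infty\}$ by induction on $|V(X)|$. If $X$ has no edges then $\tau(X)=0$. If $X$ is disconnected then $\tau(X)$ is the maximum of $\tau$ over its components. Otherwise $\tau(X)$ is the least of the following numbers, or $\infty$ if there are none:
\begin{itemize}
\item[(a)] $\Phi(\tau(Y_1),\ldots,\tau(Y_r))$, where $Y_1,\ldots,Y_r$ are the classes of a non-constant split of $X$;
\item[(b)] $2/9$, if $X$ has a twist.
\end{itemize}
Here $\Phi$ is taken to be $\infty$ if one of its arguments is $\infty$.

\begin{lemma}\label{tau:lem}
Let $X$ be admissible.
\begin{itemize}
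\item[(i)] If $Z$ is a subgraph of $X$ then $\tau(Z)\leq\tau(X)$.
\item[(ii)] If $X$ has a twist then $\lambda(X)\leq2/9$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Use induction on $|V(X)|$. We may assume that $X$ and $Z$ are connected and have edges, and that $\tau(X)<\infty$. A twist of $X$ restricts to a twist of $Z$, so suppose that $\tau(X)$ is attained by a split. If this split is non-constant on $Z$, apply the induction hypothesis in each class. If it is constant on $Z$, apply the induction hypothesis in the class containing $Z$ and use (\ref{phi:eq}).

(ii) Let $V_0,V_1,V_2$ be the classes of the twist, with total weights $a,b,c$. Every edge has two vertices in some $V_i$ and one in $V_{i+1}$. For $v\in V_{i+1}$, the pairs in $V_i$ that form an edge with $v$ make up a triangle-free graph, since $X$ is $K_4^-$-free. By the Motzkin--Straus theorem \cite{MS} their total weight is at most a quarter of the square of the weight of $V_i$. So $\lambda(X,x)\leq\frac32(a^2b+b^2c+c^2a)$.

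By cyclic symmetry we may assume that $b$ lies between $a$ and $c$, so that $c(b-a)(b-c)\leq0$. Then $a^2b+b^2c+c^2a\leq b(a+c)^2\leq4/27$.
\end{proof}

The next lemma gives the lower bound in Theorem \ref{main:thm}.

\begin{lemma}\label{lower:lem}
Let $X_1,\ldots,X_m$ be admissible, where $m\ge1$. Let $P$ be their product, with an extra factor $K_4^-$ if $r=3$. If $P\to W$ for an iterated edge $W$, then $\min_i\tau(X_i)\leq\lambda(W)$.
\end{lemma}
\begin{proof}
We use induction on $|V(W)|$. The result is trivial if some $X_i$ has no edges. Replacing each $X_i$ by a component on which $\tau$ is largest, we may assume that each $X_i$ is connected and has an edge. Then $W=E(W_1,\ldots,W_r)$.

If some $X_i$ has a twist then $\tau(X_i)\leq2/9\leq\lambda(W)$. Otherwise Lemma \ref{split:lem} shows that the associated split $f$ of $P$ has the form $\sum_ig_i(x_i)$, where $g_i$ is a split of $X_i$. (For $r\geq4$ all but one of the $g_i$ are zero.) Let $J$ be the set of $i$ for which $g_i$ is non-constant. If $J=\emptyset$ then $P\to W_c$ for some $c$, and we are done by induction.

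For $i\in J$ let $X_{i,a}$, $a\in\Z_r$, be the classes of $g_i$, and let $\mu_i=\max_a\tau(X_{i,a})$. Choose $j\in J$ with $\mu_j$ as small as possible. For $i\in J\setminus\{j\}$ let $Y_i$ be a class of $g_i$ with $\tau(Y_i)=\mu_i$. For $i\notin J$ let $Y_i=X_i$.

There is a fixed $b\in\Z_r$ such that, for every $a$, the split $f$ equals $a+b$ on the product of $X_{j,a}$ and the $Y_i$ with $i\ne j$ (again with the extra factor if $r=3$). So this product has a homomorphism to $W_{a+b}$. By induction
\[
\min\Big\{\tau(X_{j,a}),\ \min_{i\neq j}\tau(Y_i)\Big\}\leq\lambda(W_{a+b})\qquad\text{for all }a\in\Z_r.
\]
If for some $a$ the minimum is attained at an index $i\notin J$, then $\tau(X_i)\leq\lambda(W)$ and we are done. Otherwise, since $\tau(X_{j,a})\leq\mu_j\leq\mu_i$ for all $i\in J$, the minimum equals $\tau(X_{j,a})$ for every $a$. As $\Phi$ is symmetric and non-decreasing,
\[
\tau(X_j)\leq\Phi\big(\tau(X_{j,1}),\ldots,\tau(X_{j,r})\big)\leq\Phi\big(\lambda(W_1),\ldots,\lambda(W_r)\big)=\lambda(W).\qedhere
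\]
\end{proof}

\section{Finite families}\label{fin:sec}
To finish the proof we need finitely many $r$-graphs with $\tau>\alpha$ whose absence forces density at most $\alpha$.

An $r$-graph with an edge is \emph{minimal} if deleting any vertex lowers its Lagrangian. We use the following standard facts (see Frankl and R\"odl \cite{FR}). If $G$ is minimal and $x$ is an optimal weighting, then every weight is positive, every pair of vertices lies in an edge, and $\partial\lambda(G,x)/\partial x_v=r\lambda(G)$ for every vertex $v$.

We first show that the splits and twists of a minimal $r$-graph can be read off from a subgraph of bounded order.

\begin{lemma}\label{local:lem}
There are an integer $k$ and a non-decreasing function $h$, depending only on $r$, such that the following hold for every minimal $r$-graph $G$.
\begin{itemize}
\item[(i)] $G$ has at most $r^k$ splits.
\item[(ii)] Every $U\subseteq V(G)$ lies in a connected induced subgraph $X$, with at least one edge and at most $h(|U|)$ vertices, such that every split of $X$ extends to a split of $G$ and every twist of $X$ extends to a twist of $G$.
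\end{itemize}
\end{lemma}
\begin{proof}
Put $p=r!/r^r$, $k=\lceil2/p\rceil$ and $\eta=1/k^2$. Let $x$ be an optimal weighting. Let $y$ be a random $(r-1)$-tuple of vertices whose entries are chosen independently according to $x$, and let $B_v$ be the event that $v$ and $y$ form an edge. Then
\[
\mathbb P(B_v)=\frac1r\,\frac{\partial\lambda(G,x)}{\partial x_v}=\lambda(G)\geq p .
\]
Let $R$ be a maximal set of vertices such that $\mathbb P(B_u\cap B_v)<\eta$ for all distinct $u,v\in R$. Then $|R|<k$, since the union of $k$ of these events would have probability at least $kp-\binom k2\eta>1$. So we can choose $\sigma:V(G)\to R$, fixing each vertex of $R$, with $\mathbb P(B_v\cap B_{\sigma(v)})\geq\eta$ for every $v$.

The value of a split or a twist at one vertex of an edge is determined by its values at the others. Hence every split $f$ of $G$ satisfies $f=f\circ\sigma$, which proves (i).

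For (ii), call the multiset $\sigma(e)$ the \emph{type} of an edge $e$. There are at most $k^r$ types. Form $U'$ from $U\cup R$ by adding the vertices of one edge of each type that occurs, and of one edge through each pair in $R$. Take $N$ independent copies of $y$, and let $X$ be the subgraph induced by $U'$ and all their entries.

Call $v\in V(X)$ \emph{good} if one of the $N$ tuples forms an edge both with $v$ and with $\sigma(v)$. A vertex of $U'$ fails to be good with probability at most $(1-\eta)^N$. A given entry of a tuple fails with probability at most $(1-\eta)^{N-1}$, since it is independent of the other tuples. Choose $N$, depending only on $r$ and $|U|$, so that $(|U'|+rN)(1-\eta)^{N-1}<1$. Then there is an outcome in which every vertex of $X$ is good.

For this outcome $X$ is connected, and every split or twist $f$ of $X$ satisfies $f=f\circ\sigma$ on $V(X)$. Thus $f\circ\sigma$ extends $f$ to $V(G)$. It is a split, or a twist, of $G$ because every edge of $G$ has the same type as some edge of $X$.
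\end{proof}

\begin{lemma}\label{upper:lem}
For every $\alpha\in I$ there is an integer $M(\alpha)$ with the following property. Every admissible $r$-graph $G$ with $\lambda(G)>\alpha$ has a subgraph $X$ on at most $M(\alpha)$ vertices with $\tau(X)>\alpha$.
\end{lemma}
\begin{proof}
We use induction on $\alpha$, which is allowed by Lemma \ref{wo:lem}. For $\alpha=0$ take $X$ to be an edge. So let $\alpha\geq r!/r^r$, and suppose that the statement holds for all smaller members of $I$ but fails for $\alpha$.

Then for every $n$ there is an admissible $G_n$ with $\lambda_n=\lambda(G_n)>\alpha$, in which every subgraph on at most $n$ vertices has $\tau\leq\alpha$. Passing to a subgraph, we may assume that $G_n$ is minimal. By Lemma \ref{tau:lem}(ii), $G_n$ has no twist.

For large $n$ let $m_n$ be the largest integer $m\le n$ with $h(r^{k+1}m)\leq n$, so that $m_n\to\infty$. For a non-constant split $f$ of $G_n$ and $c\in\Z_r$, let $b_c(f)$ be the maximum of $\tau$ over all subgraphs of class $c$ with at most $m_n$ vertices. We claim that there is a non-constant split $f_n$ of $G_n$ with
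\begin{equation}\label{claim:eq}
\Phi\big(b_1(f_n),\ldots,b_r(f_n)\big)\leq\alpha .
\end{equation}

To see this, choose a subgraph attaining $b_c(f)$ for each $f$ and $c$, and let $U$ be the union of their vertex sets. By Lemma \ref{local:lem}(i) we have $|U|\leq r^{k+1}m_n$. Let $X$ be given by Lemma \ref{local:lem}(ii). It has at most $n$ vertices, so $\tau(X)\leq\alpha$. It has no twist, because $G_n$ has none. Hence $\tau(X)$ is attained by a non-constant split of $X$, and this extends to a split $f_n$ of $G_n$. Class $c$ of $X$ contains the subgraph chosen to attain $b_c(f_n)$. So (\ref{claim:eq}) follows from Lemma \ref{tau:lem}(i).

The numbers $b_c(f_n)$ lie in $I$. Passing to a subsequence, we may assume that for each $c$ they are non-decreasing in $n$, with limit $\beta_c\in I$. By continuity $\Phi(\beta_1,\ldots,\beta_r)\leq\alpha$, and so $\beta_c\leq\alpha$ for all $c$.

Let $G_{n,c}$ be the classes of $f_n$. If $\beta_c<\alpha$ then $\lambda(G_{n,c})\leq\beta_c$ as soon as $m_n\geq M(\beta_c)$, by the induction hypothesis. If $\beta_c=\alpha$ we use the trivial bound $\lambda(G_{n,c})\leq\lambda_n$. In both cases, for large $n$,
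\[
\lambda(G_{n,c})\leq\beta_c+(\lambda_n-\alpha).
\]
Let $y_c$ be the total weight of $G_{n,c}$ in an optimal weighting of $G_n$. Every $y_c$ is positive, so $\sum_cy_c^r<1$. Therefore
\begin{align*}
\lambda_n&\leq r!\,y_1\cdots y_r+\sum_c\lambda(G_{n,c})\,y_c^r\\
&\leq\Phi(\beta_1,\ldots,\beta_r)+(\lambda_n-\alpha)\sum_cy_c^r<\alpha+(\lambda_n-\alpha)=\lambda_n,
\end{align*}
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:thm}]
Let $\alpha\in I$ and put $M=\max\{M(\alpha),r+2\}$. Let $X_1,\ldots,X_m$ be all the admissible $r$-graphs, up to isomorphism, that have at most $M$ vertices and $\tau>\alpha$. There is at least one. Indeed the complete $r$-graph on $r+1$ vertices (for $r\geq4$) and the tight $5$-cycle (for $r=3$) have no twist and no non-constant split, so they have $\tau=\infty$.

Let $\G=\{X_1,\ldots,X_m\}$, with $K_4^-$ added if $r=3$, and let $F$ be the product of the members of $\G$.

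Every $\G$-free $r$-graph is admissible, and so has Lagrangian at most $\alpha$ by Lemma \ref{upper:lem}. Taking uniform weights gives $\mathrm{ex}(n,\G)\leq\alpha n^r/r!$. Hence $\pi(F)\leq\pi(\G)\leq\alpha$ by Corollary \ref{basic:cor}(ii).

If $W$ is an iterated edge with $\lambda(W)\leq\alpha$, then Lemma \ref{lower:lem} shows that $F$ has no homomorphism to $W$. So $\pi(F)\geq\lambda(W)$ by Corollary \ref{basic:cor}(i). Lemma \ref{wo:lem} now gives $\pi(F)\geq\alpha$.
\end{proof}

\section{Questions}
Our results show that a number in $\Pi^{(r)}_{\fin}\setminus\Pi^{(r)}_1$, if one exists, cannot come from an iterated blow-up of an edge. It also cannot be the right endpoint of either of the gaps found in \cite{BTjump}. A natural next case is that of a single blow-up of an arbitrary $r$-graph.

\begin{question}
Is the Lagrangian of every $r$-graph the Tur\'an density of a single $r$-graph?
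\end{question}

Baber and Talbot \cite{BT} found seven new Tur\'an densities of finite families of $3$-graphs, all of them Lagrangians, and we have dealt with two. For $6/25$, the Lagrangian of the tight $5$-cycle, it would be enough to answer the following question positively.

\begin{question}
If a product of $3$-graphs has a homomorphism to the tight $5$-cycle, must one of its factors have such a homomorphism?
\end{question}

Finally, our proof of Lemma \ref{upper:lem} is by contradiction and uses Kruskal's theorem. It gives no bound on the order of the $r$-graph in Theorem \ref{main:thm}.

\begin{question}
What are the smallest $3$-graphs with Tur\'an densities $(189+15\sqrt5)/961$ and $\sqrt3-3/2$?
\end{question}

\begin{thebibliography}{99}
\bibitem{ADLY} J. Ai, L. Ding, H. Liu and H. Yang, Tree suspensions and transfer functions for single degree Tur\'an spectra, arXiv:2607.06518.
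\bibitem{BTjump} R. Baber and J. Talbot, Hypergraphs do jump, \emph{Combin. Probab. Comput.} \textbf{20} (2011), 161--171.
\bibitem{BT} R. Baber and J. Talbot, New Tur\'an densities for 3-graphs, \emph{Electron. J. Combin.} \textbf{19}(2) (2012), Paper 22.
\bibitem{BL} J. Balogh and H. Luo, Tur\'an density of long tight cycle minus one hyperedge, \emph{Combinatorica} \textbf{44} (2024).
\bibitem{BS} W. G. Brown and M. Simonovits, Digraph extremal problems, hypergraph extremal problems, and the densities of graph structures, \emph{Discrete Math.} \textbf{48} (1984), 147--162.
\bibitem{CS} D. Conlon and B. Sch\"ulke, Hypergraphs accumulate, \emph{Int. Math. Res. Not.} (2025).
\bibitem{ElS} M. El-Zahar and N. Sauer, The chromatic number of the product of two 4-chromatic graphs is 4, \emph{Combinatorica} \textbf{5} (1985), 121--126.
\bibitem{E} P. Erd\H os, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} \textbf{2} (1964), 183--190.
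\bibitem{FR} P. Frankl and V. R\"odl, Hypergraphs do not jump, \emph{Combinatorica} \textbf{4} (1984), 149--159.
\bibitem{GL} D. Greenwell and L. Lov\'asz, Applications of product colouring, \emph{Acta Math. Acad. Sci. Hungar.} \textbf{25} (1974), 335--340.
\bibitem{KLP} N. Kam\v cev, S. Letzter and A. Pokrovskiy, The Tur\'an density of tight cycles in three-uniform hypergraphs, \emph{Int. Math. Res. Not.} (2024).
\bibitem{K} J. B. Kruskal, Well-quasi-ordering, the tree theorem, and Vazsonyi's conjecture, \emph{Trans. Amer. Math. Soc.} \textbf{95} (1960), 210--225.
\bibitem{LP1} X. Liu and O. Pikhurko, Finite hypergraph families with rich extremal Tur\'an constructions via mixing patterns, \emph{Forum Math. Sigma} \textbf{13} (2025).
\bibitem{LP2} X. Liu and O. Pikhurko, Intervals of hypergraph Tur\'an densities, arXiv:2605.25914.
\bibitem{MS} T. S. Motzkin and E. G. Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, \emph{Canad. J. Math.} \textbf{17} (1965), 533--540.
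\bibitem{P} O. Pikhurko, On possible Tur\'an densities, \emph{Israel J. Math.} \textbf{201} (2014), 415--454.
\bibitem{XY} Y. Xiao and H. Yang, Prescribed number fields in single degree Tur\'an spectra, arXiv:2611.41011.
\bibitem{YP} Z. Yan and Y. Peng, An irrational Lagrangian density of a single hypergraph, \emph{SIAM J. Discrete Math.} \textbf{36} (2022), 786--822.
\end{thebibliography}

\end{document}
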